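\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\lcm}{lcm}

\title{MDS array codes with optimal access for every repair pattern\\
and sub-packetization $2^{\Theta(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye and Barg constructed MDS array codes of length $n$ with $r$ parities that
repair any number of failed nodes from any admissible number of helpers, with
optimal access and optimal error resilience. Their sub-packetization is
$\lcm(1,\dots,r)^n$. Zhang reduced it to $\lcm(1,\dots,r)\,r^n$ for optimal
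bandwidth, without optimal access. We obtain optimal access and error
resilience for all repair patterns, over every finite field, with
sub-packetization $\lcm(1,\dots,r)\,U_r^{\,n+o(n)}$, where
$U_r<\min\{r,5.48\}$. It follows that the least possible sub-packetization of
such linear codes is $2^{\Theta(n)}$, uniformly for $2\le r\le n-2$. We also
prove the lower bound $L_r^{\,n-r-1}$ for linear optimal-access codes, where
$L_r\to2.2001\ldots$ as $r\to\infty$.
\end{abstract}

\section{Introduction}

An $(n,k,l)$ MDS array code over a finite field $\FF$ is a subspace of
$(\FF^l)^n$ of dimension $kl$ in which any $k$ of the $n$ nodes
$c_1,\dots,c_n\in\FF^l$ determine the codeword. All codes in this paper are
thus linear. The number $l$ is the \emph{sub-packetization}. We write
\[
r=n-k,\qquad [n]=\{1,\dots,n\},\qquad \Delta_r=\lcm(1,\dots,r).
\]
By Chebyshev's estimates, $\ln\Delta_r=\Theta(r)$ for $r\ge2$.

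To repair $h$ failed nodes from $d$ helper nodes, where $k\le d\le n-h$, one
must download at least $dhl/(d-k+h)$ symbols \cite{Dimakis,Cadambe}. A code
has \emph{$(h,d)$-optimal repair} if this bound is attained for every choice of
the failed nodes and helpers. It has \emph{$(h,d)$-optimal access} if it is
attained with each helper sending a prescribed subset of its stored symbols.
Following \cite{YB}, it has \emph{universally error-resilient (UER)
$(h,d)$-optimal access} if, for every $t\ge0$, any $h$ nodes can be recovered
by reading $hl/(d-k+h)$ symbols from each of any $d+2t$ other nodes, even when
up to $t$ of these return wrong data. We call a code \emph{universal} if it has
UER $(h,d)$-optimal access for all $1\le h\le r$ and $k\le d\le n-h$
simultaneously.

\subsection{Previous results}

Ye and Barg \cite{YB} constructed universal codes with $l=\Delta_r^{\,n}$ over
fields with at least $n+1$ elements. To our knowledge this is still the
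smallest known $l$ for optimal access with all $(h,d)$. Two relaxations admit
smaller values.
\begin{itemize}
\item For optimal \emph{repair} with all $(h,d)$, Zhang \cite{Z} achieved
$l=\Delta_r\,r^n$.
\item For optimal access with all $d$ but only $h=1$, Liu, Li and Tang
\cite{LLT} achieved $l=\Delta_r^{\lceil n/2\rceil}$.
\end{itemize}
In all three results the base of the exponential tends to infinity with $r$.

For a single pair $(h,d)$, put $s=d-k+1$. When $h=1$, optimal access is
possible with $l=s^{\lceil n/s\rceil}$ \cite{SAK,RKV,YB2,LWHY}. When $h\ge2$,
it is possible with $l=\lcm(s,\dots,s+h-1)^n$ \cite{YB}, and with
$l=((d-k+h)/h)^n$ if $h\mid d-k$ \cite{LGWZ}. Optimal repair is possible with
$l=(d-k+h)s^{\lceil n/2\rceil}$ \cite{ZLH}; see also \cite{Z}.

In the other direction, Alrabiah and Guruswami \cite[Theorem 1]{AG} proved that
$(1,n-1)$-optimal repair by linear maps, with $r\ge2$, requires
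\begin{equation}\label{eq:AG}
l\ge\Big(\frac{r^2}{r^2-r+1}\Big)^{(k-1)/2}.
\end{equation}
Also, $(1,d)$-optimal access requires $l\ge s^{(k-1)/s}$ \cite{TWB,BVK}. The
best base obtainable from this bound is $3^{1/3}=1.44\ldots$. Lower bounds for
a single pair with $h\ge2$ appear in \cite{WZH}.

\subsection{New results}

For integers $2\le s\le u$ define
\[
E^-(s,u)=\frac{\ln s}{s}+\sum_{m=s+1}^{u}\frac1m\ln\frac{m}{m-1},\qquad
E^+(s,u)=E^-(s,u)+\sum_{m=s+1}^{u}\frac{\ln m}{m(m-1)}.
\]
Put $L_r=\exp E^-(2,r)$ and $U_r=\exp E^+(2,r)$. Both series converge: $L_r$
increases to $2.2001\ldots$ and $U_r$ increases to $5.472\ldots$.

\begin{theorem}\label{thm:main}
For all $k\ge1$, $r\ge2$ and every finite field, there is a universal
$(n,k,l)$ MDS array code with
\[
l\le \Delta_r\cdot U_r^{\,n}\cdot\exp\big(O(n^{2/3}\log^2n)\big).
\]
The implied constant is absolute. A parity-check matrix can be computed
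deterministically with $2^{O(n)}$ operations.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $k,r\ge2$ and an $(n,k,l)$ MDS array code has $(1,d)$-optimal access for all
$k<d<n$, then $l\ge L_r^{\,k-1}$. The symbols read may depend on the failed
node, the helper and the set of helpers.
\end{theorem}

\begin{corollary}\label{cor:theta}
For $2\le k\le n-2$ and every finite field, the least sub-packetization of a
universal code is $2^{\Theta(n)}$, with absolute implied constants. The same
holds if one asks only for $(h,d)$-optimal repair by linear maps for all
$(h,d)$.
\end{corollary}

The table compares the bases of the exponentials for fixed $r$ and
$n\to\infty$. For every $r\ge3$, Theorem~\ref{thm:main} improves on all three
earlier constructions, including the two with weaker repair guarantees.

\begin{center}
\begin{tabular}{llcccccc}
\toprule
 & guarantee & $r=3$ & $4$ & $5$ & $6$ & $10$ & $r\to\infty$\\
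\midrule
\cite{YB} & access, all $(h,d)$ & 6 & 12 & 60 & 60 & 2520 & $\infty$\\
\cite{LLT} & access, $h=1$, all $d$ & 2.45 & 3.46 & 7.75 & 7.75 & 50.2 & $\infty$\\
\cite{Z} & repair, all $(h,d)$ & 3 & 4 & 5 & 6 & 10 & $\infty$\\
Theorem~\ref{thm:main} & access, all $(h,d)$ & 1.95 & 2.35 & 2.66 & 2.91 & 3.56 & 5.48\\
\midrule
Theorem~\ref{thm:lower} & lower bound for access & 1.61 & 1.73 & 1.81 & 1.87 & 1.99 & 2.20\\
\bottomrule
\end{tabular}
\end{center}

Theorems~\ref{thm:main} and~\ref{thm:lower} are the case $(s,u)=(2,r)$ of the
following statement.

\begin{theorem}\label{thm:general}
Let $k\ge1$ and $2\le s\le u\le r$.
\begin{enumerate}
\item[(a)] Over every finite field there is an $(n,k,l)$ MDS array code with
\[
l\le\Delta_u\exp\big(nE^+(s,u)+O_s(n^{2/3}\log^2n)\big)
\]
that has UER $(h,d)$-optimal access whenever $s\le d-k+1\le d-k+h\le u$, and
whenever $d=k$ and $h\le r$. It can be computed deterministically with
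$2^{O_s(n)}$ operations.
\item[(b)] There is also a code with these repair properties and
$l\le2n\prod_{m=s}^um^{\lceil n/m\rceil}$.
\item[(c)] If $k\ge2$, every $(n,k,l)$ MDS array code with $(1,d)$-optimal
access for all $s\le d-k+1\le u$ has $l\ge\exp((k-1)E^-(s,u))$.
\end{enumerate}
\end{theorem}

Since $E^+(s,u)=O((\log s)/s)$ uniformly in $u$, part (a) also gives an
improvement for a single pair $(h,d)$ with $h\ge2$ and $d-k$ large. Its base
tends to $1$ as $d-k$ grows, whereas the multi-node constructions cited above
have base at least $\sqrt2$.

Our matrices come from an algorithm that runs in time polynomial in $l$; unlike
those of \cite{YB}, they are not given by a closed formula. We make no claim
about update complexity. The error term in (a) is large for short codes, where
(b) is the better bound. The optimal base, which lies between $L_r$ and $U_r$,
remains undetermined for $r\ge3$.

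\subsection{Method and credit}

In \cite{YB} each node has its own digit with $\Delta_r$ values. This supplies
independent events of probability $1/m$ for all $m\le r$. We show that
independence can be replaced by a transport condition
(Sections~\ref{sec:codes} and~\ref{sec:moves}). Events defined by one common
ranking satisfy this condition and need few sample points
(Section~\ref{sec:rank}). Their probabilities are only approximately right. We
correct them exactly in Section~\ref{sec:exact}, paying the factor $\Delta_r$
only once.

Lemma~\ref{lem:moves} generalizes the one-by-one repair of \cite{YB}. The
``pools'' of Section~\ref{sec:moves} abstract the pattern of nonzero entries in
the codes of \cite{SAK,RKV,YB2,LWHY}. Generic coefficients are a standard tool
in this area, and our deterministic choice of them is a case of simultaneous
matrix completion \cite{HKM}. The lower bound extends the subspace intersection
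method of \cite{TWB,BVK} to several values of $d$ at once. Apart from
\eqref{eq:AG} and standard textbook facts, the proofs are self-contained.

\section{From repair sets to codes}\label{sec:codes}

A \emph{system} is a finite nonempty set $X$ with a reflexive relation $\to_i$
for each node $i\in[n]$. The set $X$ will index the symbols of a node. The
relation $x\to_i y$ will allow the parity checks indexed by $x$ to involve
symbol $y$ of node $i$.

For $F\subseteq[n]$, a set $S\subseteq X$ is \emph{$F$-closed} if $x\in S$,
$j\notin F$ and $x\to_j y$ imply $y\in S$. Unions of $F$-closed sets are
$F$-closed. A \emph{pattern} is a pair $(F,e)$ with
$\emptyset\ne F\subseteq[n]$ and an integer $e\ge0$. It stands for the repair
of $F$ from $d=k+e$ helpers.

\begin{definition}
A \emph{repair set} for $(F,e)$ is an $F$-closed set $S$ for which there is a
\emph{flow} $f:S\times F\times X\to\mathbb R_{\ge0}$, supported on the triples
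$(x,i,y)$ with $x\to_i y$, such that
\[
\sum_{i,y}f(x,i,y)=e+|F|\quad(x\in S),\qquad
\sum_x f(x,i,y)=1\quad(i\in F,\ y\in X).
\]
\end{definition}

Summing the flow in two ways gives
\begin{equation}\label{eq:size}
(e+|F|)\,|S|=|F|\,|X|.
\end{equation}
When $e=0$, the set $X$ is always a repair set, with $f(x,i,x)=1$.

\begin{proposition}\label{prop:code}
Suppose that a system $X$ has a repair set for each pattern in a family
$\mathcal P$, and that $e+|F|\le r$ for all $(F,e)\in\mathcal P$. Then over any
finite field $\FF$ there is an $(n,k,l)$ MDS array code with $l\le2n|X|$ and
the following property. For $(F,e)\in\mathcal P$ and $t\ge0$, the nodes of $F$
can be recovered by reading $|F|l/(e+|F|)$ symbols from each of any $k+e+2t$
other nodes, up to $t$ of which may be erroneous. Given $X$ and the repair sets
as lists, the code can be computed deterministically with a number of
operations polynomial in $3^n|X|$.
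\end{proposition}

\begin{proof}
Add all patterns $(F,0)$ with $|F|\le r$ to $\mathcal P$. Redefine $x\to_i y$
to hold unless one of the given repair sets, for a pattern with $i\notin F$,
contains $x$ but not $y$. This only enlarges the relations and keeps the sets
closed, so they remain repair sets. The new relations can be computed from the
lists.

We first work over an extension $\mathbb K$ of $\FF$ with
$|\mathbb K|\ge3^n$. Let $H$ have rows indexed by $X\times[r]$ and columns by
$[n]\times X$. Its entry in row $(x,a)$ and column $(i,y)$ is a separate
variable if $x\to_i y$, and is $0$ otherwise.

\emph{Submatrices.} Let $(F,e)\in\mathcal P$ have repair set $S$ and flow $f$,
and put $m=e+|F|$. Let $R\subseteq[n]\setminus F$ have size $k+e$. The set
$I=[n]\setminus(F\cup R)$ has $r-m$ elements. Let $H_{F,R}$ be the submatrix
with rows $S\times[r]$ and columns $(F\times X)\cup(I\times S)$. It is square
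by \eqref{eq:size}.

The matrix with rows $S\times[m]$, columns $F\times X$ and entries
$f(x,i,y)/m$ is doubly stochastic. By Hall's theorem its support contains a
perfect matching. For each $x\in S$, match the remaining $r-m$ rows $(x,a)$ to
the columns $(j,x)$, $j\in I$, which reflexivity permits. So the columns of
$H_{F,R}$ can be ordered so that all its diagonal entries are variables.

\emph{Choice of values.} There are fewer than $3^n$ pairs $(F,R)$. Start with
all variables equal to $0$ and treat the matrices $H_{F,R}$ one at a time,
keeping those already treated nonsingular. For $j=1,2,\dots$, reset the $j$th
diagonal variable of the current matrix so that its $j$th leading principal
minor is nonzero and all previously treated determinants stay nonzero.

Each of these quantities is an affine function of that variable, and none is
identically zero. Indeed, in the minor the coefficient of the variable is the
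preceding leading minor, and the other determinants are nonzero at the current
value. So fewer than $3^n$ values are excluded. The smaller leading minors do
not involve the variable and stay nonzero. At the end all $H_{F,R}$ are
nonsingular, and the number of operations is polynomial in $3^n|X|$.

\emph{The code.} Take the kernel of $H$. The patterns with $|F|=r$ and $e=0$
show that it is an $(n,k,|X|)$ MDS code. In general, since $S$ is $F$-closed,
the checks in $S\times[r]$ involve only the nodes of $F$ and the symbols
indexed by $S$ of the other nodes. As $H_{F,R}$ is nonsingular, the symbols
indexed by $S$ of the nodes in $R$ determine the nodes of $F$.

Now read the symbols indexed by $S$ at $k+e+2t$ helpers. Two codewords that
each disagree with the received data at no more than $t$ helpers agree with
each other, on $S$, at $k+e$ or more helpers. They therefore agree on $F$. By
\eqref{eq:size}, the fraction of each helper that is read is $|F|/m$.

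Finally, take $\mathbb K$ as small as possible, so that $[\mathbb K:\FF]\le2n$,
and expand each symbol in a basis over $\FF$. This preserves the MDS property,
the repair properties and the fractions read.
\end{proof}

\begin{lemma}\label{lem:quot}
Let a system $X$ be partitioned into classes of equal size. Make the set of
classes a system by putting $\bar x\to_i\bar y$ if $x\to_i y$ for some
$x\in\bar x$ and $y\in\bar y$. If a repair set for $(F,e)$ is a union of
classes, then these classes form a repair set for $(F,e)$.
\end{lemma}

\begin{proof}
Closedness is inherited because the set is a union of classes. If the classes
have size $\kappa$, use the flow
$\bar f(\bar x,i,\bar y)=\kappa^{-1}\sum_{x\in\bar x,\,y\in\bar y}f(x,i,y)$.
\end{proof}

\section{Building repair sets by moves}\label{sec:moves}

Let $Y\subseteq X$. A nonempty set $T\subseteq Y$ is an \emph{$i$-source of
$Y$} if there is a random pair $(x,y)$ with $x$ uniform on $T$, $y$ uniform on
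$Y$, and $x\to_i y$ with probability $1$. For a nonempty set $B$ of nodes, a
\emph{$B$-move} removes from $Y$ disjoint sets $T_i$, $i\in B$, of equal size,
where $T_i$ is an $i$-source of $Y$. The remaining set must be nonempty.

\begin{lemma}\label{lem:moves}
Let $e\ge1$, let $B_1,\dots,B_\nu$ partition $F$, and put
$m_a=e+|B_1|+\dots+|B_a|$. Starting with $Y=X$, perform $\nu$ rounds, where
round $a$ is a sequence of $B_a$-moves that multiplies $|Y|$ by exactly
$m_{a-1}/m_a$. If the set $S$ of all removed points is $F$-closed, then it is a
repair set for $(F,e)$.
\end{lemma}

\begin{proof}
Let $X=Y_0\supset Y_1\supset\dots\supset Y_J$ be the sets after the successive
moves, and let move $j$ be a $B^{(j)}$-move with sources $T_{j,i}$. Put
\[
\mu_j=\frac{e|X|}{|Y_j|},\qquad \alpha_j=\frac{\mu_j-\mu_{j-1}}{|B^{(j)}|}>0.
\]
During round $a$ the value of $\mu$ rises from $m_{a-1}$ to $m_a$. Hence the
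$\alpha_j$ of each round sum to $1$, and $\mu_J=e+|F|$. Since
$\mu_{j-1}|Y_{j-1}|=\mu_j|Y_j|$, we also have
\begin{equation}\label{eq:mass}
\alpha_j|Y_{j-1}|=\mu_j\frac{|Y_{j-1}|-|Y_j|}{|B^{(j)}|}=\mu_j|T_{j,i}|.
\end{equation}

For each move $j$ and each $i\in B^{(j)}$, add two contributions to
$f(\cdot,i,\cdot)$. The first is the distribution of the random pair that makes
$T_{j,i}$ an $i$-source of $Y_{j-1}$, scaled to the total mass
\eqref{eq:mass}. The second is the weight $\alpha_j$ on $(y,i,y)$ for every
$y\in X\setminus Y_{j-1}$.

For $i\in B^{(j)}$, every pair $(i,y)$ with $y\in X$ receives exactly
$\alpha_j$ from move $j$. So it receives $1$ in total. A point removed in move
$j$ sends nothing in earlier moves and sends $\mu_j$ in move $j$, by
\eqref{eq:mass}. In each later move $j'$ it sends
$|B^{(j')}|\alpha_{j'}=\mu_{j'}-\mu_{j'-1}$. Its total is $\mu_J=e+|F|$.
\end{proof}

\paragraph{Products.}
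In a product of systems, put $x\to_i y$ if this holds in every coordinate. Let
$Y$ be a product of subsets of the factors. A $B$-move in one factor induces a
$B$-move on $Y$: choose the other coordinates uniformly and give them the same
values in $x$ and $y$. If the set removed from each factor is $F$-closed, then
so is the complement of $Y$ in the product.

\paragraph{Pools.}
A \emph{pool} is a system in which each point is \emph{owned} by at most one
node, and $x\to_i y$ means that $x=y$ or $i$ owns $x$. Any set of points owned
by nodes of $F$ is $F$-closed. Any nonempty set of points of $Y$ owned by $i$
is an $i$-source of $Y$, by choosing $x$ and $y$ independently.

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
For each $m$ with $s\le m\le u$, split the nodes into $\lceil n/m\rceil$ parts
of size at most $m$. Give each part a pool of $m$ points in which each of its
nodes owns one point. Let $X$ be the product of all these pools.

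Let $F=\{i_1,\dots,i_h\}$ and $s\le e+1\le e+h\le u$. In round $a$, remove the
point that $i_a$ owns in a pool of size $e+a$. That pool has not been used
before, so $|Y|$ is multiplied by $(e+a-1)/(e+a)$. Apply
Lemma~\ref{lem:moves} and Proposition~\ref{prop:code}.
\end{proof}

\section{The ranking system}\label{sec:rank}

We now begin the proof of Theorem~\ref{thm:general}(a). Put
$M=s\lceil n^{1/3}\rceil$. A system for more than $n$ nodes gives one for $n$
nodes by forgetting the extra relations. So, when constructing the system, we
may replace $n$ by the least multiple of $M$ that is at least $\max\{n,3sM\}$.
This adds $O_s(n^{1/3})$ nodes, which the error term absorbs. From now on
\[
s\mid M,\qquad M\mid n,\qquad M=\Theta_s(n^{1/3}),\qquad N:=n/s\ge3M.
\]

Split the nodes into \emph{groups} $G_1,\dots,G_N$ of size $s$. We refer to a
group by its index. Let $P$ be the set of pairs $(\pi,w)$, where $\pi$ is a
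permutation of $[N]$ and $w$ selects a node $w(g)\in G_g$ for every $g$. We
call $\pi(g)$ the \emph{position} of $g$, and regard smaller positions as
higher. For $i\in G_g$, put $(\pi,w)\to_i(\pi',w')$ if the two pairs are equal
or all of the following hold.
\begin{enumerate}
\item[(R1)] $w(g)=i$, and $w'(g')=w(g')$ for all $g'\ne g$.
\item[(R2)] $\pi'(g')\le\pi(g')$ for all $g'\ne g$.
\item[(R3)] No group with index $g'>g$ is overtaken: for every $g''$, if
$\pi(g'')>\pi(g')$ then $\pi'(g'')>\pi'(g')$.
\end{enumerate}

Fix a pattern $(F,e)$ with $s\le e+1\le e+|F|\le u$. Let $g_1<\dots<g_\nu$ be
the groups that meet $F$, and put
\[
B_a=F\cap G_{g_a},\qquad b_a=|B_a|,\qquad m_a=e+b_1+\dots+b_a,\qquad
N_a=N-a+1.
\]
Thus $s\le m_a\le u$ for $a\ge1$. Call $a\in[\nu]$ \emph{small} if $m_a\le M$.
The small indices form an initial segment of $[\nu]$, and they satisfy
$a\le M$ and $N_a\ge2M$.

Let $\rho_a(\pi)\in[N_a]$ be the rank of $g_a$ once $g_1,\dots,g_{a-1}$ are
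ignored:
\[
\rho_a(\pi)=\big|\{g\notin\{g_1,\dots,g_{a-1}\}:\pi(g)\le\pi(g_a)\}\big|.
\]
Equivalently, $\rho_a(\pi)$ is the number of positions in $[\pi(g_a)]$ not
occupied by $g_1,\dots,g_{a-1}$. For small $a$ define
\[
p_a=\Big\lfloor\frac{sN_a}{m_a}\Big\rfloor,\qquad
\sigma_a=1-\frac{b_ap_a}{sN_a},\qquad
Q_a=\{(\pi,w):w(g_a)\in B_a,\ \rho_a(\pi)\le p_a\}.
\]
Then $1\le p_a\le N_a$ and $\sigma_a\ge1-b_a/m_a>0$.

\begin{lemma}\label{lem:rank}
Let $a$ be small. Then $Q_a$ is $F$-closed. Removing the points of $Q_a$ from
$Y=P\setminus(Q_1\cup\dots\cup Q_{a-1})$ is a $B_a$-move, and it multiplies
$|Y|$ by $\sigma_a$.
\end{lemma}

\begin{proof}
\emph{Closedness.} Let $(\pi,w)\in Q_a$ and
$(\pi,w)\to_j(\pi',w')\ne(\pi,w)$, where $j\in G_g\setminus F$. By (R1) we have
$w(g)=j\notin F$. Hence $g\ne g_a$, and $w'(g_a)=w(g_a)\in B_a$. It remains to
show that $\rho_a(\pi')\le\rho_a(\pi)$.

If $g<g_a$, this follows from (R3), since the set of groups above $g_a$ can
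only shrink. If $g>g_a$, then (R2) applies to all of $g_1,\dots,g_a$. So
$g_1,\dots,g_{a-1}$ occupy at least as many positions of $[\pi(g_a)]$ under
$\pi'$ as under $\pi$, and $[\pi'(g_a)]\subseteq[\pi(g_a)]$. The second
description of $\rho_a$ gives the inequality.

\emph{The move.} Partition $P$ into \emph{cells} by fixing the positions of
$g_1,\dots,g_{a-1}$, the relative order of the groups outside
$\{g_1,\dots,g_a\}$, and $w(g)$ for all $g\ne g_a$. The pair
$(w(g_a),\rho_a)$ identifies each cell with $G_{g_a}\times[N_a]$. For $a'<a$,
membership in $Q_{a'}$ depends only on $w(g_{a'})$ and the positions of
$g_1,\dots,g_{a'}$. So $Y$ is a union of cells, and it is nonempty by
induction on $a$.

For $i\in B_a$, let $T_i$ consist of the part $\{i\}\times[p_a]$ of each cell
in $Y$. These sets partition $Y\cap Q_a$, and each has size $p_a|Y|/(sN_a)$.
This gives the factor $\sigma_a$.

To see that $T_i$ is an $i$-source, choose independently and uniformly a cell
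in $Y$, a real $\xi\in(0,1]$ and a node $i'\in G_{g_a}$. In that cell take
\[
x=(i,\lceil p_a\xi\rceil),\qquad y=(i',\lceil N_a\xi\rceil).
\]
Then $x$ is uniform on $T_i$ and $y$ is uniform on $Y$. In passing from $x$ to
$y$, the group $g_a$ moves weakly down and $g_1,\dots,g_{a-1}$ stay in place.
All other groups keep their relative order and move weakly up. So (R1) and (R2)
hold. A group with index $g'>g_a$ is one of these other groups. It is overtaken
neither by one of them nor by any of $g_1,\dots,g_a$, which do not move up. So
(R3) holds, and $x\to_i y$.
\end{proof}

The set $P$ itself is too large. However, the sets $Q_a$ depend only on coarse
information about $\pi$.

\begin{lemma}\label{lem:count}
There is a partition of $P$, independent of $(F,e)$, into at most
$\exp(nE^+(s,u)+O(M^2\log n))$ classes of equal size such that every $Q_a$ is a
union of classes.
\end{lemma}

\begin{proof}
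Let $v=\min\{u,M\}$. Partition the real interval $(0,N]$ into
\[
I_m=\Big(\frac n{m+1},\frac nm\Big]\quad(s\le m<v),\qquad
I_v=\Big(0,\frac nv\Big].
\]
Call a position $j\in[N]$ \emph{critical} if $|j-n/m|\le M$ for some integer
$m\in[s,v]$. There are at most $M(2M+1)$ critical positions. Make each critical
position a \emph{block} by itself, and make the noncritical positions of each
$I_m$ one block. Every block consists of consecutive positions. Put two
elements of $P$ in the same class if they have the same $w$ and place each
group in the same block. The size of each class is the product of the
factorials of the block sizes.

Let $a$ be small, so that $s\le m_a\le v$. If $\pi(g_a)$ is critical, the class
determines the set of groups above $g_a$, and hence $\rho_a$. Otherwise either
$\pi(g_a)<n/m_a-M$ or $\pi(g_a)>n/m_a+M$, and the class determines which. We
have
\[
\pi(g_a)-M\le\rho_a\le\pi(g_a),\qquad
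\frac n{m_a}-M\le\frac{sN_a}{m_a}\le\frac n{m_a}.
\]
So $\rho_a\le p_a$ in the first case and $\rho_a>p_a$ in the second. Thus $Q_a$
is a union of classes.

A class is determined by $w$, by the groups at the critical positions, and by
the interval $I_m$ that contains the position of each group. If $I_m$ contains
$n_m$ integers, the number of classes is therefore at most
\[
s^N\cdot N^{M(2M+1)}\cdot\frac{N!}{\prod_m n_m!}.
\]
Let $q_m$ be the length of $I_m$ divided by $N$. Then $q$ is a probability
vector, $q_m\ge M^{-2}$ and $n_m\le Nq_m+1$. By the multinomial theorem,
\[
\frac{N!}{\prod_m n_m!}\le\prod_m q_m^{-n_m}\le
M^{2M}\exp(N\operatorname{Ent}(q)),\qquad
\operatorname{Ent}(q)=-\sum_m q_m\ln q_m.
\]
A random variable $\zeta$ with law $q$ has $\Pr(\zeta\ge m)=s/m$ for
$s\le m\le v$. So, for $s<m\le v$, it equals $m-1$ with conditional probability
$1/m$ given $\zeta\ge m-1$. The chain rule for entropy gives
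\[
\operatorname{Ent}(q)=\sum_{m=s+1}^{v}\frac s{m-1}
\Big(\frac{\ln m}m+\frac{m-1}m\ln\frac m{m-1}\Big).
\]
Hence $N\ln s+N\operatorname{Ent}(q)=nE^+(s,v)\le nE^+(s,u)$.
\end{proof}

\section{Making the densities exact}\label{sec:exact}

Lemma~\ref{lem:moves} requires the exact factor $1-b_a/m_a$ in round $a$. The
ranking system supplies it approximately when $a$ is small. In every round, the
fraction still to be removed will be at most $1/M$ per node of $B_a$. A pool
shared by $M$ nodes reduces the remaining fraction to at most $1/n$, and one
pool shared by all nodes removes the rest.

The size of the last pool must clear every denominator that arises. We keep
these denominators under control by restricting the sizes of the other pools to
a dense set of divisors of one small integer. The next proof is the classical
shift-and-add method for computing logarithms.

\begin{lemma}\label{lem:div}
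There are a finite set $\mathcal A$ of positive integers, with largest element
$A$, and a positive integer $\Lambda$ with $\ln\Lambda=O_s(\log^2n)$ such that
\begin{enumerate}
\item[(i)] every element of $\mathcal A$ is a multiple of $s!\,M$ and a divisor
of $\Lambda$;
\item[(ii)] for every real $y\in[A/n,A]$, the set $\mathcal A$ meets
$[y,(1+1/n)y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=\lceil\log_2n\rceil$, $A=s!\,M\,2^J\prod_{j=1}^J(2^j+1)$ and
$\Lambda=2^{J(J+1)/2}A$. Let
\[
\mathcal A=\Big\{2^{-i}A\prod_{j\in I}\frac{2^j}{2^j+1}:
0\le i\le J,\ I\subseteq[J]\Big\}.
\]
Then (i) and the bound on $\Lambda$ hold. For (ii), choose $0\le i\le J$ with
$x_0:=2^{-i}A/y\in[1,2)$. For $j=1,\dots,J$, let $x_j=x_{j-1}/(1+2^{-j})$ if
this number is at least $1$, and let $x_j=x_{j-1}$ otherwise. Since
$1+2^{1-j}<(1+2^{-j})^2$, induction gives $1\le x_j<1+2^{-j}$. The number
$yx_J$ belongs to $\mathcal A$ and lies in the required interval.
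\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
\emph{The system.} Split the nodes into $K=n/M$ \emph{clusters} of size $M$,
each a union of groups. Give cluster $\gamma$ a pool $Z_\gamma$ of size $A$ in
which each of its nodes owns $A/M$ points. With $N_a=N-a+1$ as before, define
\[
D=\prod_{a=1}^{M}\prod_{b=1}^{s}\prod_{m=b+1}^{M}
\Big(sN_a-b\Big\lfloor\frac{sN_a}{m}\Big\rfloor\Big),\qquad
A_*=n\cdot s!\cdot\Delta_u\cdot D\cdot\Lambda^K.
\]
Each factor of $D$ is an integer in $[1,n]$, so $1\le D\le n^{sM^2}$. Let $Z_*$
be a pool of size $A_*$ in which every node owns $A_*/n$ points. Put
\[
X=P\times Z_1\times\dots\times Z_K\times Z_*.
\]
This system does not depend on the pattern.

\emph{The rounds.} Fix $(F,e)$ as in Section~\ref{sec:rank}, and put
$\sigma_a=1$ when $a$ is not small. Starting from $X$, we maintain a product
set $Y=Y_P\times Y_1\times\dots\times Y_K\times Y_*$. After round $a$ it will
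have the following properties, which hold for $a=0$.
\begin{enumerate}
\item[(I1)] $|Y|/|X|=e/m_a$.
\item[(I2)] $Y_P$ is the complement of the union of the $Q_{a'}$ over small
$a'\le a$, and $|Y_P|/|P|=\sigma_1\cdots\sigma_a$.
\item[(I3)] $|Y_\gamma|\in\mathcal A$ for every cluster $\gamma$, and $s!$
divides $|Y_*|$.
\item[(I4)] All points removed from pools are owned by nodes of
$B_1\cup\dots\cup B_a$.
\end{enumerate}
Round $a$ has three steps. Write $b=b_a$ and $m=m_a$. A step that removes
nothing is skipped.

\emph{Step 1.} If $a$ is small, remove the points of $Q_a$ from $Y_P$. By
Lemma~\ref{lem:rank} this is a $B_a$-move, and (I2) holds. The factor still
required in this round is $\theta=(1-b/m)/\sigma_a$. We claim that
\begin{equation}\label{eq:theta}
1-b/M\le\theta\le1.
\end{equation}
If $a$ is not small, this follows from $m>M$. If $a$ is small, the definition
of $p_a$ gives
\[
0\le\sigma_a-(1-b/m)<\frac b{sN_a}\le\frac b{4M}.
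\]
Also $\sigma_a\ge m_{a-1}/(m_{a-1}+b)\ge(s-1)/(2s-1)\ge1/3$. Dividing the
display by $\sigma_a$ proves \eqref{eq:theta}.

\emph{Step 2.} Let $\gamma$ be the cluster that contains $B_a$, and put
$z=|Y_\gamma|$. At this moment
\[
\frac{\theta z}A\ge\frac{\theta|Y|}{|X|}=\frac em\ge\frac1n,
\]
so $\theta z\in[A/n,A]$. Let $z'$ be the least element of $\mathcal A$ with
$z'\ge\theta z$. Then $z'\le z$ because $z\in\mathcal A$, and
$z'\le(1+1/n)\theta z$ by Lemma~\ref{lem:div}.

For each $i\in B_a$, remove from $Y_\gamma$ exactly $(z-z')/b$ points owned by
$i$. This number is an integer, since $s!$ divides $z$ and $z'$. By
\eqref{eq:theta} it is at most $(1-\theta)A/b\le A/M$. By (I4), all $A/M$
points owned by $i$ are still present. So this is a $B_a$-move. The factor
still required is
\[
\theta'=\theta z/z'\in[1-1/n,\,1].
\]

\emph{Step 3.} Put $z_*=|Y_*|$ and $z_*'=\theta'z_*$. By construction,
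replacing $z_*$ by $z_*'$ makes $|Y|/|X|$ equal to $e/m$. In other words,
\[
z_*'=A_*\cdot\frac em\cdot\prod_{a'\le a}\frac1{\sigma_{a'}}\cdot
\prod_{\gamma'=1}^K\frac A{|Y_{\gamma'}|}.
\]
Here $m$ divides $\Delta_u$, and each $|Y_{\gamma'}|$ divides $\Lambda$. For
small $a'$, the number $1/\sigma_{a'}$ equals $sN_{a'}$ divided by the factor
of $D$ with index $(a',b_{a'},m_{a'})$, and these indices are distinct. It
follows from the definition of $A_*$ that $z_*'$ is a positive integer
divisible by $s!$.

Thus $(z_*-z_*')/b$ is an integer, and it lies between $0$ and $A_*/n$. For
each $i\in B_a$, remove this many points owned by $i$ from $Y_*$. They are
present by (I4), so this is a $B_a$-move. Now (I1)--(I4) hold for $a$.

\emph{Conclusion.} After round $\nu$, the set $X\setminus Y$ is $F$-closed by
Lemma~\ref{lem:rank} and (I4). By (I1) and Lemma~\ref{lem:moves}, it is a
repair set for $(F,e)$.

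Identify two points of $X$ if they have the same pool coordinates and their
$P$-coordinates lie in the same class of Lemma~\ref{lem:count}. The resulting
classes have equal size, and all our repair sets are unions of classes.
Lemma~\ref{lem:quot} gives a system $\bar X$ with a repair set for every
required pattern, and
\begin{align*}
\ln|\bar X|&\le nE^+(s,u)+O(M^2\log n)+K\ln A+\ln A_*\\
&\le nE^+(s,u)+\ln\Delta_u+O_s\big(M^2\log n+(n/M)\log^2n\big)\\
&=nE^+(s,u)+\ln\Delta_u+O_s(n^{2/3}\log^2n).
\end{align*}
Proposition~\ref{prop:code}, applied to these patterns and those with $e=0$,
gives the code.

Since $\ln\Delta_u=O(n)$, we have $|\bar X|=2^{O_s(n)}$. The classes of
Lemma~\ref{lem:count} can be listed directly as assignments of groups to
blocks, together with $w$, and membership in $Q_a$ can be tested on one
representative. So $\bar X$, its repair sets and the code can be computed with
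$2^{O_s(n)}$ operations, without listing $P$.
\end{proof}

\section{Lower bounds}

We first recall the standard equality case of the cut-set bound.

\begin{lemma}\label{lem:equal}
Let $k\ge2$. Suppose that a node of an $(n,k,l)$ MDS array code is repaired
from $d=k+m-1$ helpers that send $dl/m$ symbols in total. Then each helper
sends exactly $l/m$ symbols. In particular, $m\mid l$.
\end{lemma}

\begin{proof}
Choose any $m$ helpers. On the codewords that vanish at the other $k-1$
helpers, the failed node takes all $|\FF|^l$ values. So the chosen helpers send
at least $l$ symbols. The average of this total over all choices is $l$, so
every $m$ helpers send exactly $l$ symbols. Since $m<d$, exchanging one helper
for another shows that all helpers send the same number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(c)]
Write the code in systematic form as $c_{k+t}=\sum_{j=1}^kC_{t,j}c_j$ for
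$t\in[r]$. By the MDS property every $C_{t,j}$ is invertible. All subspaces
below consist of row vectors.

Fix $i\in[k-1]$ and $m\in[s,u]$, and repair node $i$ from the helpers
$[k+m]\setminus\{i\}$. Let $V_t$ be the coordinate subspace read at node $k+t$,
for $t\in[m]$. Let $W_j$ be the one read at node $j\in[k]\setminus\{i\}$. By
Lemma~\ref{lem:equal}, all of them have dimension $l/m$.

Every linear functional of $c_i$ is a linear combination of the symbols read.
Comparing coefficients of $c_i$ and counting dimensions gives
\begin{equation}\label{eq:direct}
\bigoplus_{t=1}^mV_tC_{t,i}=\FF^l.
\end{equation}
Take $v\in V_t$ and express $vC_{t,i}c_i$ through the symbols read. By
\eqref{eq:direct}, the part of this expression that uses parity nodes is
exactly $vc_{k+t}$. Its term $vC_{t,j}c_j$ must be cancelled by symbols read at
node $j$, so $vC_{t,j}\in W_j$. As the dimensions agree,
\begin{equation}\label{eq:align}
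V_tC_{t,j}=W_j\qquad(t\in[m],\ j\in[k]\setminus\{i\}).
\end{equation}

Denote the subspace $W_k$ of this repair by $\mathcal H_{i,m}$. For $t\in[r]$
and $j\in[k-1]$ put
\[
\Phi_{t,j}=C_{t,k}^{-1}\,C_{t,j}\,C_{1,j}^{-1}\,C_{1,k}.
\]
These invertible matrices do not depend on $i$ or $m$. Equations
\eqref{eq:direct} and \eqref{eq:align} give
\begin{equation}\label{eq:family}
\bigoplus_{t=1}^m\mathcal H_{i,m}\Phi_{t,i}=\FF^l,\qquad
\mathcal H_{i,m}\Phi_{t,j}=\mathcal H_{i,m}\quad(t\le m,\ j\ne i).
\end{equation}

We claim that, for all $I\subseteq[k-1]$ and all integers $m_i\in[s,u]$,
\begin{equation}\label{eq:cap}
\dim\bigcap_{i\in I}\mathcal H_{i,m_i}\le\frac l{\prod_{i\in I}m_i}.
\end{equation}
This is trivial for $I=\emptyset$. Otherwise choose $i\in I$ with $m_i$
\emph{smallest}, and let $W$ be the intersection over $I\setminus\{i\}$. By
\eqref{eq:family} and the choice of $i$, the space $W$ is invariant under
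$\Phi_{t,i}$ for all $t\le m_i$. So the $m_i$ subspaces
$(W\cap\mathcal H_{i,m_i})\Phi_{t,i}$ lie in $W$, and their sum is direct. Thus
$m_i\dim(W\cap\mathcal H_{i,m_i})\le\dim W$, and \eqref{eq:cap} follows by
induction.

For $x\in[l]$, let $\varphi_i(x)$ be the largest $m\in[s,u]$ for which
$\mathcal H_{i,m}$ contains the $x$th standard basis vector. Put
$\varphi_i(x)=1$ if there is no such $m$. Applying \eqref{eq:cap} to the
indices $i$ with $\varphi_i(x)>1$ gives $l\ge\prod_{i=1}^{k-1}\varphi_i(x)$ for
every $x$.

Now let $x$ be uniform. Since $\mathcal H_{i,m}$ is a coordinate subspace of
dimension $l/m$, we have $\Pr(\varphi_i\ge m)\ge1/m$ for $s\le m\le u$.
Therefore
\[
\ln l\ge\sum_{i=1}^{k-1}\mathbb E\ln\varphi_i
=\sum_{i=1}^{k-1}\Big(\Pr(\varphi_i\ge s)\ln s
+\sum_{m=s+1}^u\Pr(\varphi_i\ge m)\ln\frac m{m-1}\Big)
\ge(k-1)E^-(s,u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
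Theorem~\ref{thm:main} gives a universal code with $l=2^{O(n)}$, since $U_r$ is
bounded and $\ln\Delta_r=O(r)$.

Conversely, suppose that a code has $(1,d)$-optimal repair by linear maps for
all $k<d<n$, as every universal code does. By Lemma~\ref{lem:equal},
$\Delta_r$ divides $l$, so $\ln l=\Omega(r)$. Puncturing the code to $k+2$
nodes and applying \eqref{eq:AG} gives $l\ge(4/3)^{(k-1)/2}$, so
$\ln l=\Omega(k)$. Together these give $\ln l=\Omega(n)$.
\end{proof}

\end{document}
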